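\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\gcs{\Gamma_{\textrm{CS}}}
\def\cO{{\cal O}}
\def\cM{{\cal M}}
\def\cV{{\cal V}}

\title{The Chern-Simons Diffusion Rate in Holographic QCD\\ with Massive Dynamical Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing holographic results for the Chern-Simons diffusion rate, $\gcs$, either neglect the mixing of the topological charge with the quarks or take the quarks to be massless, in which case $\gcs=0$. We compute $\gcs$ in V-QCD, the extension of Improved Holographic QCD to dynamical quarks, exactly in $N_f/N_c$ and in the quark masses $m_i$, which need not be equal. We find $1/\gcs=1/\Gamma_g+\sum_i1/\Gamma_i$, where $\Gamma_g$ is the known pure-glue expression and $\Gamma_i$ is an explicit function of the horizon data for flavor $i$. The result also holds with a non-zero quark density or magnetic field. For light quarks in the chirally symmetric phase, the normalization of the bulk axion, which is the main uncertainty in the pure-glue calculation, drops out. At high temperature we obtain $\gcs\simeq0.057\,N_cT^2/\sum_im_i^{-2}$. In a deconfined phase with broken chiral symmetry, $\gcs$ instead has a non-zero chiral limit, which comes from a Lorentzian peak whose width we compute.
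\end{abstract}

\section{Introduction}

At non-zero temperature $T$, the gauge field of an $SU(N_c)$ theory wanders among vacua with different Chern-Simons numbers, $N_{CS}$. Let $q(x^\mu)$ be the topological charge density, normalized such that $\Delta N_{CS}=\int d^4x\,q$, and let $G_R(\omega)$ be its retarded Green's function at zero spatial momentum. The late-time growth of $\langle(\Delta N_{CS})^2\rangle$ per unit volume and time is the Chern-Simons diffusion rate,
\be
\label{kubo}
\gcs=\lim_{\omega\to0}\gcs(\omega),\qquad \gcs(\omega)\equiv-\frac{2T}{\omega}\,\textrm{Im}\,G_R(\omega).
\ee
The source for $q$ is the $\theta$-angle, so $\gcs$ also gives the friction on a slowly varying $\theta$, namely $\langle q\rangle=-\gcs\,\dot\theta/(2T)$.

Topological transitions generate the chirality needed for the chiral magnetic effect in the quark-gluon plasma~\cite{KMW}, and they damp the motion of axions in the early universe~\cite{MMS,BGKMR}. Their rate is hard to obtain when the coupling is strong. Real-time simulations rely on weak coupling~\cite{MT}, while Euclidean lattice calculations require an analytic continuation~\cite{lattice}.

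Holography gives direct access to $G_R$, as first shown for $\mathcal N=4$ supersymmetric Yang-Mills (YM) theory in ref.~\cite{SS}. In Improved Holographic QCD (IHQCD)~\cite{IHQCD}, a model of pure YM theory, G\"ursoy, Iatrakis, Kiritsis, Nitti and O'Bannon~\cite{GIKNO} found that $\gcs$ is equal to
\be
\label{glue}
\Gamma_g=\frac{sT}{2\pi N_c^2}\,Z(\lambda_h).
\ee
Here $s$ is the entropy density, $\lambda_h$ is the holographic 't Hooft coupling at the black hole horizon, and $Z(\lambda)$ multiplies the kinetic term of the bulk axion. The function $Z$ is poorly known. For a two-parameter family of choices, ref.~\cite{GIKNO} quotes $1.64\leq\Gamma_g/T^4\leq2.8$ at the deconfinement temperature. That work left open how quark masses and chiral symmetry breaking change the result. Later calculations added a magnetic field~\cite{DGI} or a baryon density~\cite{RF}, and recently a light-like momentum~\cite{KSW}, but without the full effect of the axial anomaly.

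The anomaly makes a qualitative difference. Bigazzi, Cotrone and Porri~\cite{BCP}, who established eq.~\eqref{glue} with $Z\propto g_{YM}^4$ for a large class of string constructions, also showed that with massless dynamical quarks the limit in eq.~\eqref{kubo} vanishes. The reason is that $\Delta N_{CS}$ is then proportional to the change in the axial charge, whose variance is bounded. Holographic studies with dynamical massless fermions have therefore concentrated on the relaxation of axial charge~\cite{JLM,ILY,DI}. The separate effect of a quark mass was studied for probe quarks in ref.~\cite{GL}. When both sphalerons and mass-induced chirality flips are slow, rate equations show that the slower of the two limits the friction~\cite{BGKMR,DZ}. At strong coupling with $N_f\sim N_c$, however, neither process need be slow. To our knowledge, $\gcs$ has not been computed in that regime.

In this paper we compute $\gcs$ in V-QCD~\cite{JK,AIJK}, which adds $N_f$ fully back-reacting flavors to IHQCD. We describe the model in section~\ref{model}. Each flavor has a tachyon field $\tau_i$, dual to its mass operator. In section~\ref{rate} we show that for any $N_f/N_c$ and any non-zero quark masses,
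\be
\label{main}
\boxed{\;\frac{1}{\gcs}=\frac{1}{\Gamma_g}+\sum_{i=1}^{N_f}\frac{1}{\Gamma_i},\qquad
\Gamma_i=\frac{sT}{2\pi N_c}\left.\frac{\kappa\,\tau_i^2\,V_f}{V_a^2}\right|_{\textrm{horizon}},\;}
\ee
where $\kappa$, $V_f$ and $V_a$ are the potentials of the flavor sector, and $\Gamma_g$ is evaluated on the back-reacted solution. No separation of time scales is needed. A quark density or a magnetic field enters through a simple replacement of $V_f$. Eq.~\eqref{main} reduces to the result of ref.~\cite{GIKNO} when $N_f/N_c\to0$, and to the zero of ref.~\cite{BCP} when a tachyon vanishes. It is a real-time counterpart of the relation $1/\chi=1/\chi_{YM}+\sum_i1/(m_i\Sigma)$ between the vacuum topological susceptibility and the chiral condensate $\Sigma$~\cite{DVV,LS}, except that it is not restricted to small masses. It also gives an upper bound on $\gcs$ that is independent of $Z$, and which light quarks saturate in the chirally symmetric phase.

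In section~\ref{spectral} we determine $\gcs(\omega)$ in two limits. The first explains when eq.~\eqref{glue} survives as a plateau at intermediate frequencies. The second is the chiral limit of a deconfined phase with $\Sigma\neq0$, where the limits $m_i\to0$ and $\omega\to0$ do not commute. Section~\ref{discussion} contains a summary and open questions. In the appendix we show that our result survives the removal of the ultraviolet (UV) cutoff.

\section{Improved Holographic QCD with Quarks}
\label{model}

V-QCD is a bottom-up model of QCD in the limit $N_c,N_f\to\infty$ with $N_f/N_c$ fixed. Its action is
\be
S=M_p^3N_c^2\int d^5x\sqrt{-g}\left[R-\frac43\frac{(\partial\lambda)^2}{\lambda^2}+V(\lambda)\right]+S_f+S_\alpha,
\ee
plus boundary terms, where the first term defines IHQCD. The flavor fields are $N_f\times N_f$ matrices. For a diagonal mass matrix their off-diagonal entries carry conserved flavor charges, and so do not mix with the fluctuations sourced by $\theta$. We thus keep, for each flavor, a complex tachyon $\tau_ie^{i\xi_i}$ and Abelian gauge fields $A_i^L$ and $A_i^R$. With $A_i\equiv(A_i^L-A_i^R)/2$ and $B_i\equiv d\xi_i+2A_i$, the flavor action is
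\begin{subequations}
\be
S_f=-\frac{M_p^3N_c}{2}\sum_i\int d^5x\,V_f(\lambda,\tau_i)\left[\sqrt{-\det{\cal A}_i^L}+\sqrt{-\det{\cal A}_i^R}\right],
\ee
\be
({\cal A}_i^{L,R})_{MN}=g_{MN}+w(\lambda)F^{L,R}_{iMN}+\kappa(\lambda)\left(\partial_M\tau_i\,\partial_N\tau_i+\tau_i^2B_{iM}B_{iN}\right).
\ee
\end{subequations}
The axion $\alpha$, whose boundary value is $\theta$, has the action~\cite{CKP,AIJK}
\be
\label{Sa}
S_\alpha=-\frac{M_p^3}{2}\int d^5x\sqrt{-g}\,Z(\lambda)\,W_MW^M,\qquad W=d\alpha-\sum_i\left(2v_iA_i-\xi_i\,dv_i\right),
\ee
where $v_i\equiv V_a(\tau_i)$, and $V_a=1+\cO(\tau^2)$ reproduces the anomaly. Ref.~\cite{AIJK} considers equal masses, and we have simply written the flavor traces as sums. Our $Z$ includes the constant factor called $\kappa^2$ in ref.~\cite{GIKNO}. In terms of the gauge-invariant field $\bar\alpha\equiv\alpha+\sum_iv_i\xi_i$,
\be
W=d\bar\alpha-\sum_iv_iB_i.
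\ee
The model also has a Chern-Simons term~\cite{CKP,JKNP}, which at zero momentum contributes to the quadratic action only in a magnetic field.

Deconfined states are dual to black holes~\cite{Alho},
\be
ds^2=b(r)^2\left(\frac{dr^2}{f(r)}-f(r)dt^2+d\vec x^{\,2}\right),\qquad 0<r<r_h,
\ee
with $f(r_h)=0$, $f'(r_h)=-4\pi T$ and $s=4\pi M_p^3N_c^2\,b(r_h)^3$. In these solutions $W=B_i=0$, so they do not depend on $Z$. A number density $n_i$ of flavor $i$ is dual to a radial electric field $F^L_{irt}=F^R_{irt}$.

We will need neither the explicit potentials nor the explicit solutions. We assume that the potentials are analytic at the horizon, that $Z$, $V_f$, $V_a$, $\kappa$ and $w$ are positive, and that $T>0$. As $r\to0$ we assume the standard asymptotics, $b\sim1/r$ and $\tau_i\sim m_ir$ up to powers of $\log r$. Finally, we take all $m_i>0$ and consider the usual solutions without nodes, $\tau_i>0$ for $0<r\leq r_h$.

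The background preserves parity and rotations, so at zero momentum $\bar\alpha$ mixes only with $B_{it}$ and $B_{ir}$. To expand $S_f$ we define $G_i\equiv\sqrt{1+\kappa f\tau_i'^2/b^2}$ and $K_i\equiv\sqrt{G_i^2-w^2(F^L_{irt})^2/b^4}$. On the background,
\be
\sqrt{-\det{\cal A}_i}=b^5K_i,\qquad ({\cal A}_i^{-1})^{tt}=-\frac{G_i^2}{b^2fK_i^2},\qquad({\cal A}_i^{-1})^{rr}=\frac{f}{b^2K_i^2},
\ee
and Gauss's law reads $|n_i|=M_p^3N_cV_fw^2b\,|F^L_{irt}|/K_i$, which implies
\be
\label{calV}
\cV_i\equiv\frac{V_fG_i}{K_i}=\sqrt{V_f^2+\left(\frac{n_i}{M_p^3N_cw\,b^3}\right)^2}.
\ee
The quadratic Lagrangian for homogeneous fluctuations is then
\be
\label{L}
{\cal L}=\frac{z_0}{2}\left(\frac{W_t^2}{f}-fW_r^2\right)+\sum_i\left[\frac{z_i}{2}\left(\frac{B_{it}^2}{f_i}-f_iB_{ir}^2\right)+\frac{h_i}{2}\left(B_{it}'-\dot B_{ir}\right)^2\right],
\ee
where primes and dots denote $\partial_r$ and $\partial_t$, and
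\be
\label{coeffs}
z_0=M_p^3b^3Z,\qquad z_i=M_p^3N_cb^3\kappa\,\tau_i^2\,\cV_i,\qquad h_i=\frac{M_p^3N_cw^2bV_fG_i^2}{4K_i^3},\qquad f_i=\frac{f}{G_i}.
\ee
Notice that $z_0$, $z_i$ and $h_i$ are positive, and that $f_i/f\to1$ at the horizon.

As in ref.~\cite{GIKNO}, we impose boundary conditions at a cutoff $r=\epsilon$. A source $\theta e^{-i\omega t}$, with no source for the axial currents or the phases of the masses, corresponds to
\be
\label{bc0}
\bar\alpha(\epsilon)=\theta,\qquad B_{it}(\epsilon)=0.
\ee
Varying the on-shell action with respect to $\theta$ gives the response,
\be
\label{response}
\langle q\rangle=z_0fW_r\big|_{r=\epsilon}=-G_R(\omega)\,\theta.
\ee

\section{The Chern-Simons Diffusion Rate}
\label{rate}

In pure glue, $\gcs$ is a horizon quantity because the axion is a massless field whose radial momentum is conserved as $\omega\to0$~\cite{IL}. With quarks the axion mixes with $N_f$ massive vector fields, whose profiles are not known in closed form. We will see that those profiles cancel from $\gcs$. We first show this by a low-frequency expansion in dual variables, and then give a shorter argument that explains the form of the result.

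The equations of motion following from eq.~\eqref{L} are
\begin{subequations}
\label{eom}
\begin{align}
\partial_t\left(z_0W_t/f\right)&=\partial_r\left(z_0fW_r\right),\label{eoma}\\
z_iB_{it}/f_i&=E_i'+v_i\,z_0W_t/f,\label{eomb}\\
z_if_iB_{ir}&=\dot E_i+v_i\,z_0fW_r,\label{eomc}
\end{align}
\end{subequations}
where $E_i\equiv h_i(B_{it}'-\dot B_{ir})$. We solve eq.~\eqref{eoma} by introducing a potential $C$,
\be
z_0W_t/f=C',\qquad z_0fW_r=\dot C.
\ee
This is the spatial component of the three-form dual to the axion~\cite{CKP,AIJK}. Since $\langle q\rangle=\dot C(\epsilon)$, we may think of it as the Chern-Simons number density. Eqs.~\eqref{eomb} and~\eqref{eomc} now determine $B_{it}$ and $B_{ir}$ in terms of $C$ and $E_i$.

We collect the new fields into a vector $\Psi=(C,E_1,\dots,E_{N_f})$, with components labeled $0,1,\dots,N_f$, and let $e_0$ be the unit vector along $C$. With $N_i\equiv E_i+v_iC$, we define three real symmetric matrices by
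\be
\label{PQU}
\Psi^TP\Psi=\frac{fC^2}{z_0}+\sum_i\frac{f_iN_i^2}{z_i},\qquad
\Psi^TQ\Psi=\frac{C^2}{z_0f}+\sum_i\frac{N_i^2}{z_if_i},\qquad
\Psi^TU\Psi=\sum_i\frac{E_i^2}{h_i}.
\ee
The matrices $P$ and $Q$ are positive definite, while $U$ is non-negative, with kernel spanned by $e_0$. The original fields are recovered from
\be
\Pi\equiv P\Psi'=(\dot{\bar\alpha},B_{it}),\qquad Q\dot\Psi=(\bar\alpha',B_{ir}).
\ee
What remains is the condition $\partial_r\dot{\bar\alpha}=\partial_t\bar\alpha'$ and the definition of $E_i$, which together read
\be
\label{master}
(P\Psi')'+\omega^2Q\Psi=U\Psi.
\ee
For $\omega\neq0$ this is equivalent to eq.~\eqref{eom}. Eqs.~\eqref{bc0} and~\eqref{response} become
\be
\label{bc}
\Pi(\epsilon)=-i\omega\theta\,e_0,\qquad G_R(\omega)=i\omega\,C(\epsilon)/\theta.
\ee
The advantage of these variables is that $Ue_0=0$. As a result, $\Psi=e_0$ is an exact static solution, and $\Pi_0'=\cO(\omega^2)$.

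At the horizon, $P/f$ and $fQ$ approach the same positive matrix, which we call ${\cal R}$. Its first entry is
\be
\label{R00}
{\cal R}_{00}=\left.\left(\frac1{z_0}+\sum_i\frac{v_i^2}{z_i}\right)\right|_{r_h}.
\ee
The in-going solutions~\cite{SS} are $\Psi=Xu$, with $u$ a constant vector and $X$ the matrix solution
\be
\label{X}
X=\left(1-\frac{r}{r_h}\right)^{-\frac{i\omega}{4\pi T}}\left[1+\cO(r_h-r)\right],\qquad
PX'=\left(1-\frac{r}{r_h}\right)^{-\frac{i\omega}{4\pi T}}\left[i\omega{\cal R}+\cO(r_h-r)\right].
\ee
At order $n\geq1$, the Frobenius recursion for $X$ requires inverting $n\left(n-\frac{i\omega}{2\pi T}\right){\cal R}$. Hence at any fixed $r<r_h$, $X$ is analytic in $\omega$ for $|\omega|<2\pi T$. The boundary condition is the linear system
\be
\label{linsys}
\cM(\omega)\,u=-i\omega\theta\,e_0,\qquad\cM\equiv PX'\big|_{r=\epsilon}.
\ee

We need three properties of $\cM$. First, $Xe_0=e_0$ when $\omega=0$, so the column $\cM_{j0}$ is $\cO(\omega)$. Second, because $\Pi_0'=\cO(\omega^2)$, the terms of order $\omega^0$ and $\omega^1$ in the zeroth row of $PX'$ do not depend on $r$. We can read them off from eq.~\eqref{X} as $r\to r_h$:
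\be
\label{row}
\cM_{0a}=i\omega{\cal R}_{0a}+\cO(\omega^2),\qquad a=0,\dots,N_f.
\ee
Third, the block $\cM_{jk}$ with $j,k\geq1$ is invertible at $\omega=0$. To see why, we multiply eq.~\eqref{master} by $\Psi^T$ and integrate. For a real static solution regular at the horizon,
\be
\label{energy}
\int_\epsilon^{r_h}dr\left(\Psi'^TP\Psi'+\Psi^TU\Psi\right)=-\Psi^T\Pi\big|_{r=\epsilon}.
\ee
If $\Pi(\epsilon)=0$, then $\Psi$ must be constant with $E_i=0$. The kernel of $\cM(0)$ is thus spanned by $e_0$. Since the zeroth row and column of $\cM(0)$ vanish, the remaining block has no kernel.

The rows $j\geq1$ of eq.~\eqref{linsys} now give $u_j=\cO(\omega)\,u_0$. The zeroth row then gives $[i\omega{\cal R}_{00}+\cO(\omega^2)]u_0=-i\omega\theta$, so that
\be
\label{u}
u=-\frac{\theta}{{\cal R}_{00}}\,e_0+\cO(\omega),\qquad G_R(\omega)=-\frac{i\omega}{{\cal R}_{00}}+\cO(\omega^2).
\ee
We conclude that $\gcs=2T/{\cal R}_{00}$. Using eq.~\eqref{coeffs} and $M_p^3b(r_h)^3=s/(4\pi N_c^2)$, we obtain our main result,
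\be
\label{result}
\gcs=\frac{sT}{2\pi N_c^2}\left[\frac{1}{Z}+\frac{1}{N_c}\sum_{i=1}^{N_f}\frac{V_a(\tau_i)^2}{\kappa\,\tau_i^2\,\cV_i}\right]^{-1}_{r=r_h},\qquad
\cV_i\big|_{r_h}=\sqrt{V_f^2+\left(\frac{4\pi N_cn_i}{w\,s}\right)^2}.
\ee
When $n_i=0$ this is eq.~\eqref{main}, with $\Gamma_g=2Tz_0(r_h)$ and $\Gamma_i=2Tz_i(r_h)/v_i(r_h)^2$.

Although eq.~\eqref{result} does not contain $\epsilon$, the $\cO(\omega^2)$ term in $G_R$ diverges as $\epsilon\to0$, so we must check the order of limits. For real $\omega$ the flux $\textrm{Im}\,(\Psi^\dagger\Pi)$ is independent of $r$. Equating its values at the cutoff and at the horizon gives
\be
\label{flux}
\gcs(\omega)=2T\,\frac{u^\dagger{\cal R}u}{|\theta|^2}.
\ee
In the appendix we prove that the error in $u$ in eq.~\eqref{u} is $\cO(\omega)$ uniformly in $\epsilon$. Removing the cutoff before taking $\omega\to0$ therefore also yields eq.~\eqref{result}.

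For the second argument we use a source linear in time, as is often done for conductivities~\cite{DG}. Consider a steady state with constant $\dot\theta$, in which $W$ and $B_i$ do not depend on $t$. Then $\dot{\bar\alpha}=\dot\theta$ at every $r$, and eqs.~\eqref{eoma} and~\eqref{eomc} say that
\be
z_0fW_r=\frac{z_if_iB_{ir}}{v_i}=\langle q\rangle\qquad\textrm{for all $r$ and all $i$.}
\ee
Regularity on the future horizon requires $W_t=-fW_r$ and $B_{it}=-fB_{ir}$ at $r_h$. Evaluating $\dot{\bar\alpha}=W_t+\sum_iv_iB_{it}$ there, we find $\dot\theta=-{\cal R}_{00}\langle q\rangle$, in agreement with eq.~\eqref{u}. The gluons and the flavors thus act like resistors in series. Each unit of topological charge must be produced by the gluons and then absorbed by the mass term of \textit{every} flavor, so all channels carry the same current $\langle q\rangle$, while the driving force $\dot\theta$ is divided among them.

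We can also treat a magnetic field $H$ along $x^3$, now with $n_i=0$. The spatial metric becomes $b_\perp^2(dx_1^2+dx_2^2)+b_\parallel^2dx_3^2$. In $z_0$ and $z_i$ we must replace $b^3$ by $b_\perp^2b_\parallel$, and $\cV_i$ by
\be
\label{VH}
\cV_i=V_f\sqrt{1+\left(w\,q_iH/b_\perp^2\right)^2},
\ee
with $q_i$ the electric charge of flavor $i$. The Chern-Simons term now couples $B_i$ to the $x^3$ component of the vector gauge field, which we call $a_i$. The only other parity-odd fluctuations invariant under rotations about $x^3$ are $\delta g_{t3}$ and $\delta g_{r3}$. These decouple, because they are odd under charge conjugation combined with a rotation by $\pi$ about $x^1$, while $\bar\alpha$, $B_{it}$, $B_{ir}$ and $a_i$ are even. The Lagrangian acquires the terms
\be
\sum_i\left[\frac{y_i}{2}\left(\frac{\dot a_i^2}{f_i}-f_ia_i'^2\right)+c_i\left(B_{it}a_i'-B_{ir}\dot a_i\right)\right],
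\ee
where $y_i(r)>0$ and $c_i(r)$ are regular functions whose form we will not need.

Repeating the steps above, we again find eq.~\eqref{master}, now for $\Psi=(C,E_i,a_i)$. In eq.~\eqref{PQU}, $N_i$ becomes $E_i+v_iC-c_ia_i$, and the first two quadratic forms gain the terms $\sum_iy_if_ia_i^2$ and $\sum_iy_ia_i^2/f_i$, respectively. The new boundary conditions $a_i(\epsilon)=0$ add rows to $\cM$. They annihilate $e_0$, they add nothing to the right-hand side of eq.~\eqref{energy}, and they eliminate the solutions with constant $a_i$. All three properties of $\cM$ therefore persist, and ${\cal R}_{00}$ keeps the form of eq.~\eqref{R00}. For any value of the cutoff, $\gcs$ is thus given by the first equation in~\eqref{result}, with the $\cV_i$ of eq.~\eqref{VH}.

Let us now extract some consequences, setting $n_i=H=0$. Since the background does not depend on $Z$, neither do the $\Gamma_i$. Eq.~\eqref{main} implies
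\be
\label{bound}
\gcs<\Big(\sum_i\Gamma_i^{-1}\Big)^{-1},\qquad\frac{\partial\log\gcs}{\partial\log Z(\lambda_h)}=\frac{\gcs}{\Gamma_g}<1.
\ee
The bound holds for every $Z$, and is the best such bound, being approached as $Z(\lambda_h)\to\infty$. In the chirally symmetric phase $\tau_i=m_i\hat\tau(r)+\cO(m^3)$, where $\hat\tau$ is the regular solution of the linearized tachyon equation with unit source. Light quarks then saturate the bound:
\be
\label{light}
\gcs=\frac{sT}{2\pi N_c}\,\frac{\kappa V_f\hat\tau^2\big|_{r_h}}{\sum_im_i^{-2}}\left[1+\cO(m^2)\right].
\ee
The leading term is independent of both $Z$ and $V_a$.

At high temperature we can evaluate eq.~\eqref{light} in closed form. As $T\to\infty$, $\lambda_h\to0$, and for $r\sim r_h$ the geometry approaches the AdS black hole, with $f=1-(r/r_h)^4$ and $r_h=1/(\pi T)$. The tachyon there becomes a free field dual to an operator of dimension three. Corrections are suppressed by powers of $\lambda_h$, apart from the logarithms accumulated at $r\ll r_h$, which turn $m_i$ into the running mass $m_i(T)$. We rescale the tachyon such that $\tau_i\simeq m_i(T)\,r$ just outside this region, where its action is $-\frac{\cal N}{2}\int d^5x\,r^{-3}[(\partial\tau_i)^2-3\tau_i^2/r^2]$ for some constant ${\cal N}$. This action gives a Euclidean two-point function ${\cal N}p^2\log p^2$ for $\bar\psi\psi$. Matching to the free-quark result, as is customary in bottom-up models~\cite{CCW}, fixes ${\cal N}=N_c/(8\pi^2)$. The regular solution of $r^5(r^{-3}f\tau_i')'+3\tau_i=0$ is
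\be
\tau_i=m_i(T)\,r\;\frac{\Gamma(3/4)^2}{\sqrt\pi}\;{}_2F_1\!\left(\tfrac14,\tfrac14;1;1-\frac{r^4}{r_h^4}\right).
\ee
Hence $z_i(r_h)={\cal N}\tau_i(r_h)^2/r_h^3={\cal N}\,\Gamma(3/4)^4\,m_i(T)^2\,T$. Because $\Gamma_g\propto Z(\lambda_h)T^4$ is parametrically larger than $\Gamma_i$, we obtain
\be
\label{highT}
\gcs\simeq\frac{\Gamma(3/4)^4}{4\pi^2}\,\frac{N_cT^2}{\sum_im_i(T)^{-2}}\approx0.057\,\frac{N_cT^2}{\sum_im_i(T)^{-2}}.\qquad(T\to\infty)
\ee
No adjustable parameter remains. In pure glue with monotonic $Z$, the ratio $\gcs/(sT)$ is bounded below by a positive constant~\cite{GIKNO}. With quarks it instead tends to zero as $m(T)^2/T^2$.

For orientation, we can extrapolate eq.~\eqref{highT} to $N_c=3$ and $T=300\,\textrm{MeV}$, with $m_u=2.2\,\textrm{MeV}$ and $m_d=4.7\,\textrm{MeV}$. The result is $\gcs/T^4\approx8\times10^{-6}$. Varying $\Gamma_g/T^4$ between $1.64$ and $2.8$ changes this number by about two parts per million, which is far below the error of the extrapolation itself.

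\section{The Spectral Function}
\label{spectral}

In two limits $\gcs(\omega)$ varies over a range of frequencies much smaller than $T$, and we can compute it throughout that range. In this section $n_i=H=0$.

The first limit is that of slow relaxation. At fixed cutoff and fixed $h_i$, we take $z_0$, $z_i$ and $\omega$ to be proportional to a small parameter $\eta$. Then $P=\cO(1/\eta)$ and $\omega^2Q=\cO(\eta)$, so to leading order $\Psi$ is constant in $r$, apart from the in-going phase, and $\Pi'=U\Psi$. Integrating from the horizon, where $\Pi=i\omega{\cal R}\Psi$, we find
\be
\Pi_0(\epsilon)=i\omega\Big(\frac{C}{z_0}+\sum_i\frac{v_iN_i}{z_i}\Big),\qquad
\Pi_i(\epsilon)=\frac{i\omega N_i}{z_i}-\frac{4E_i}{\chi_i},\qquad\frac{4}{\chi_i}\equiv\int_\epsilon^{r_h}\frac{dr}{h_i},
\ee
where $z_0$, $z_i$ and $v_i$ are evaluated at $r_h$, and $\chi_i$ is the axial susceptibility of flavor $i$ in this limit. Eq.~\eqref{bc} then gives
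\be
\label{slow}
G_R(\omega)=-i\omega\left[\frac1{z_0}+\sum_i\frac{v_i^2}{z_i-i\omega\chi_i/4}\right]^{-1}.
\ee
This is the response implied by rate equations like those of refs.~\cite{BGKMR,DZ}. For massless quarks, $z_i=0$ and $v_i=1$, it has a pole at $\omega=-i(2N_f)^2\Gamma_g/(2T\sum_i\chi_i)$, which is the relaxation rate given in ref.~\cite{BCP}. At frequencies well above the relaxation rates, $\gcs(\omega)$ has a plateau at $\Gamma_g$. The plateau, rather than the much smaller eq.~\eqref{light}, governs the production of chirality at early times. The plateau requires slow relaxation, however, whereas eq.~\eqref{result} does not.

The second limit concerns chiral symmetry breaking. For suitable potentials, V-QCD has a deconfined phase in which the condensate $\Sigma=|\langle\bar\psi_i\psi_i\rangle|$ survives as $m_i\to0$~\cite{Alho}. In that phase $\tau_i(r_h)$ also has a non-zero limit, and eq.~\eqref{main} gives
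\be
\label{G0}
\Gamma_0\equiv\lim_{m_i\to0}\gcs=\frac{sT}{2\pi N_c^2}\left[\frac1Z+\frac{N_f}{N_c}\frac{V_a^2}{\kappa\,\tau^2V_f}\right]^{-1}_{r=r_h}>0.
\ee
In the chirally symmetric phase, by contrast, the same limit vanishes, by eq.~\eqref{light}. The chiral limit of $\gcs$ is thus an order parameter for chiral symmetry breaking in the deconfined plasma. Near a continuous chiral transition, where $\tau(r_h)\propto\Sigma$, we have $\Gamma_0\propto\Sigma^2$.

At strictly zero mass $\gcs$ must vanish in either phase. To reconcile this with eq.~\eqref{G0}, we take $m_i=\cO(m)$ and $\omega=\cO(m)$ with $m\to0$, after removing the cutoff. Near the boundary the tachyon equation is linear, so $\tau_i\simeq m_i\tau_s+\tau_v$, where up to logarithms $\tau_s\sim r$ and $\tau_v\sim r^3$ are its source and normalizable solutions. Let $k(r)$ be the coefficient of the radial kinetic term of the tachyon, so that $z_if_i=k\tau_i^2$. The holographic dictionary identifies the condensate with the Wronskian, $\Sigma=k(\tau_s\tau_v'-\tau_v\tau_s')$. Consequently $(\tau_v/\tau_i)'=m_i\Sigma/(k\tau_i^2)$, and for any small fixed $r_0$,
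\be
\label{Qint}
\int_0^{r_0}dr\,Q_{00}=\frac{1+o(1)}{\chi_m},\qquad\frac{1}{\chi_m}\equiv\sum_i\frac{1}{m_i\Sigma}.
\ee
The integral is dominated by $r\sim\sqrt m$, where the linear approximation becomes exact and $v_i\to1$. As a check on normalizations, a static solution obeys $\bar\alpha'=Q_{00}\langle q\rangle$, so in the vacuum the same integral gives the quark term in the Leutwyler-Smilga formula, as found in ref.~\cite{AIJK}.

Because of eq.~\eqref{Qint}, the term $\omega^2Q$ in eq.~\eqref{master} now contributes at the same order as the horizon. We show in the appendix that its only effect at leading order is to replace $i\omega{\cal R}_{00}$ by $i\omega{\cal R}_{00}+\omega^2/\chi_m$ in the equation for $u_0$. From eq.~\eqref{flux} we then obtain, as $m\to0$ at fixed $\omega/m$,
\be
\label{lorentz}
\gcs(\omega)\to\frac{\Gamma_0}{1+\omega^2/\gamma^2},\qquad\gamma=\frac{2T\chi_m}{\Gamma_0}.
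\ee
The peak keeps its height in the chiral limit while its width goes to zero, which is why the two limits do not commute. Its weight, $\int d\omega\,\gcs(\omega)/(2\pi T)=\chi_m$, is independent of $Z$.

The pole at $\omega=-i\gamma$ has a simple interpretation. At large $N_c$ the topological susceptibility vanishes in the deconfined phase, so the anomaly generates no potential for the overall phase of the condensate, the $\eta'$, as noted in the Sakai-Sugimoto model in ref.~\cite{BL}. The anomaly does destroy the conservation of the conjugate charge, however. The $\eta'$ is therefore overdamped: it relaxes under a restoring force $\chi_m$ against a friction $\Gamma_0/(2T)$. Related pseudo-Goldstone modes in holographic superfluids were studied in refs.~\cite{DKP,Ammon}.

\section{Discussion and Outlook}
\label{discussion}

We have extended the holographic formula for the Chern-Simons diffusion rate to fully dynamical quarks of arbitrary mass. The result, eq.~\eqref{result}, is exact in $N_f/N_c$ and involves only horizon data. The pure-glue rate and the vanishing rate for massless quarks are two of its limits. With light quarks and unbroken chiral symmetry, the lightest flavor controls $\gcs$ and the axion normalization becomes irrelevant. With broken chiral symmetry, $\gcs$ remains non-zero as the masses go to zero. Our derivation used only the structure of eq.~\eqref{L}, so it applies to any holographic model with a quadratic action of that form.

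Some questions remain. We have not determined $Z(\lambda)$, which still controls the plateau in eq.~\eqref{slow}. Precise values of $\gcs$ near the transition require the numerical black hole solutions for a given set of potentials, although no fluctuation equations need to be solved. In a magnetic field we worked at an arbitrary finite cutoff, and did not repeat the analysis of the appendix. With both a density and a magnetic field the background carries an axial current, and the axion can mix with the metric. That case, which is relevant for heavy ion collisions at lower energies, requires a separate calculation.

\appendix
\section*{Appendix: Removing the Cutoff}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In this appendix we prove that the estimate for $u$ in eq.~\eqref{u} is uniform in $\epsilon$, and we complete the derivation of eq.~\eqref{lorentz}. As $r\to0$ we have $f,f_i,v_i\to1$ and, up to powers of $\log r$,
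\be
z_0\sim r^{-3},\qquad z_i\sim m_i^2/r,\qquad h_i\sim1/r,\qquad v_i'=\cO(r).
\ee
This covers both $Z(0)>0$, as in ref.~\cite{GIKNO}, and $Z\propto\lambda^2$, as in ref.~\cite{BCP}. Below, $\lesssim$ denotes an inequality up to powers of $\log r$ and constants independent of $\epsilon$ and $\omega$.

We first bound the source-free solutions near the boundary. Let $\omega$ lie in a fixed small disk in the complex plane, and let $\Psi$ solve eq.~\eqref{master} on $[\epsilon,r_0]$ with $\Pi(\epsilon)=0$. In components,
\begin{subequations}
\label{comp}
\be
\label{compa}
\Pi_i'=\frac{E_i}{h_i}-\frac{\omega^2N_i}{z_if_i},\qquad N_i'=\frac{z_i\Pi_i}{f_i}+v_i'C,
\ee
\be
\label{compb}
-\left(\frac{fC'}{z_0}\right)'+\mu\,C=\sum_i\frac{v_iN_i}{h_i}+\sum_iv_i'\Pi_i+\frac{\omega^2C}{z_0f},\qquad\mu\equiv\sum_i\frac{v_i^2}{h_i}.
\ee
\end{subequations}
Let $S$ be the largest value of $|C|$ and the $|N_i|$ on the interval. Eq.~\eqref{compa} gives $|\Pi_i|\lesssim Sr^2$ and then $|N_i'|\lesssim Sr$. Next we divide the right-hand side of eq.~\eqref{compb} by $\mu$. The first term becomes a weighted average of the $N_i/v_i$, and the other two are $\lesssim Sr^2$. Since $C'(\epsilon)=0$, the maximum principle, applied to $\textrm{Re}\,(e^{i\varphi}C)$ for each phase $\varphi$, bounds $|C|$ by the larger of $|C(r_0)|$ and the supremum of that quotient. Altogether,
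\be
\label{apriori}
S\leq\textrm{const}\times|\Psi(r_0)|+\delta(r_0)\,S,
\ee
where $\delta(r_0)\to0$ as $r_0\to0$, uniformly in $\epsilon$. We fix $r_0$ such that $\delta(r_0)\leq1/2$.

A source-free solution is therefore determined by its value at $r_0$. The matrix solution $Y$ with $PY'(\epsilon)=0$ and $Y(r_0)=1$ exists, is analytic in $\omega^2$, and is bounded uniformly in $r$, $\epsilon$ and $\omega$. Because $U$ and $Q$ are integrable at $r=0$, the same is true of
\be
\label{D}
D\equiv PY'\big|_{r_0}=\int_\epsilon^{r_0}dr\,(U-\omega^2Q)\,Y.
\ee
By Cauchy's estimates, the Taylor remainders of $Y$ and $D$ in $\omega^2$ are also uniformly bounded. Conservation of the Wronskian makes $D$ symmetric. At $\omega=0$ we have $Ye_0=e_0$ and $De_0=0$, and the analogue of eq.~\eqref{energy} on $[\epsilon,r_0]$ shows that $D\geq0$.

Now let $\Psi=Xu$ obey eq.~\eqref{bc}. Equating the Wronskian $Y^T\Pi-(PY')^T\Psi$ at $r_0$ and at $\epsilon$ gives
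\be
\label{linsys2}
\widetilde\cM\,u=-i\omega\theta\,Y(\epsilon)^Te_0,\qquad\widetilde\cM\equiv(PX'-DX)\big|_{r_0}.
\ee
The vector $Y(\epsilon)^Te_0$ is bounded, and its zeroth component is $1+\cO(\omega^2)$. Since $De_0=\cO(\omega^2)$, the matrix $\widetilde\cM$ has the first two properties that we found for $\cM$, uniformly in $\epsilon$. For the third, a null vector of $\widetilde\cM(0)$ gives a regular static solution with
\be
\int_{r_0}^{r_h}dr\left(\Psi'^TP\Psi'+\Psi^TU\Psi\right)=-\Psi^TD\Psi\big|_{r_0}\leq0,
\ee
and so is proportional to $e_0$. This holds for every symmetric $D\geq0$ with $De_0=0$. As $\epsilon$ varies, $D$ stays in a compact set of such matrices, so the inverse of the block $\widetilde\cM_{jk}(0)$ is uniformly bounded. Solving eq.~\eqref{linsys2} as before gives $u_j=\cO(\omega)$ and $u_0=-\theta/{\cal R}_{00}+\cO(\omega)$, uniformly in $\epsilon$, as claimed.

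Finally, consider the chirally broken phase with $\omega=\cO(m)$ and $\epsilon^2\ll m\to0$. The only properties of $z_i$ used to derive eq.~\eqref{apriori} were $z_i\lesssim1/r$ and $|\omega|^2/z_i\lesssim r$. Both hold uniformly in this limit, because $\tau_i\gtrsim m_ir$. We can thus apply the same estimate to $Y(\omega)-Y(0)$, which vanishes at $r_0$ and obeys eq.~\eqref{comp} with sources proportional to $\omega^2$. By eq.~\eqref{Qint}, the sources contribute $\lesssim\min(m,r^2)$ to $\Pi_i$. Their contribution to $N_i$ and $C$ is then of order $m$ up to powers of $\log m$, so $Y(\omega)-Y(0)\to0$ uniformly. Eqs.~\eqref{D} and~\eqref{Qint} now give
\be
D_{00}=-\frac{\omega^2}{\chi_m}\left[1+o(1)\right],\qquad D_{0j}=D_{j0}=\cO(m),\qquad D_{jk}(\omega)=D_{jk}(0)+o(1).
\ee
It follows that $\widetilde\cM_{00}=i\omega{\cal R}_{00}+\omega^2/\chi_m+o(m)$, that $\widetilde\cM_{0j}$ and $\widetilde\cM_{j0}$ are $\cO(m)$, and that the block $\widetilde\cM_{jk}$ remains uniformly invertible. With ${\cal R}_{00}\to2T/\Gamma_0$, eq.~\eqref{linsys2} gives
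\be
u\to-\frac{\Gamma_0}{2T}\,\frac{\theta}{1-i\omega/\gamma}\;e_0.
\ee
Inserting this into eq.~\eqref{flux} yields eq.~\eqref{lorentz}.

\end{document}
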